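\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}
\newtheorem*{teoC}{Theorem C}
\newtheorem*{prob}{Main Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mO}{\mathcal{O}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aut}{\operatorname{Aut}}

\title[Surfaces of paracanonical index one]{On surfaces of general type with $p_g=q=1$, $K^2\geq 8$ and paracanonical index one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Polizzi proved that the surfaces with $p_g=q=1$ isogenous to an unmixed product with abelian group form four families. They have $K^2=8$ and their paracanonical system has index $1$. We classify all minimal surfaces of general type with $p_g=q=1$, $K^2\geq 8$ and index $1$, assuming neither a product structure nor a group action. Besides the four families there are exactly eight surfaces, and altogether they fill thirteen connected components of the moduli space. In the last section we show that a surface with $p_g=q=1$, $K^2\geq8$ and Albanese fibres of genus $3$ is isogenous to a product if and only if these fibres are hyperelliptic, and we construct a non-hyperelliptic example, of index $2$.
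\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a minimal surface of general type with $p_g=q=1$. Its Albanese map $\alpha\colon S\to E$ is a fibration over an elliptic curve. Besides $K_S^2$, which is at most $9$, it has two basic invariants: the genus $g$ of the fibres, and the \emph{index} $\iota$ of the paracanonical system, that is, the number of paracanonical curves through a general point. One has $\iota=1$ if and only if $\alpha_*\omega_S$ is a direct sum of line bundles \cite{CC91}.

Most known examples with $K_S^2=8$ are \emph{isogenous to a product}: they are quotients $(C\times F)/G$ of a product of curves by a free action of a finite group. Polizzi \cite{Po08} classified them when $G$ is abelian and acts diagonally. He found four families and showed that all of them have $\iota=1$. Carnovale and Polizzi \cite{CP09} then treated arbitrary groups and actions, the components of the moduli space being counted by Penegini and Rollenske. These results take the product structure as a hypothesis. Without it, the known results concern surfaces with non-birational bicanonical map \cite{Po06,Bo08} or with an involution \cite{Ri10}; the last paper contains an example with $K_S^2=8$ which is not a standard isotrivial fibration. We are thus led to the following

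\begin{prob}
Classify the minimal surfaces of general type with $p_g=q=1$ and $K_S^2\geq 8$, and decide which numerical conditions force them to be isogenous to a product.
\end{prob}

We solve this problem when $\iota=1$. This replaces the hypotheses in the main theorem of \cite{Po08} by two of their numerical consequences.

\begin{teoA}[see Theorem \ref{main}]
The minimal surfaces of general type with $p_g=q=1$, $K_S^2\geq 8$ and $\iota=1$ are exactly the following. They all have $K_S^2=8$.
\begin{itemize}
\item[$I$--$IV$.] The surfaces $(C\times F)/G$ of \cite{Po08}. Here $g=3$, the group $G$ is $(\ZZ_2)^2$, $(\ZZ_2)^3$, $\ZZ_2\times\ZZ_4$, $\ZZ_2\times\ZZ_8$, and $g(C)=3,5,5,9$, respectively.
\item[$V$.] The minimal resolutions of the surfaces
\[
y^6=x^3-3ax+2b
\]
described in Section \ref{secV}, fibred over an \'etale double cover of the curve $b^2=a^3-1$. Here $g=4$, and $S$ is not isogenous to a product.
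\end{itemize}
\end{teoA}

\begin{teoB}[see Theorem \ref{moduli}]
There are exactly eight surfaces of type $V$. The surfaces of Theorem A fill thirteen connected components of the moduli space. These are irreducible: five have dimension $5,4,3,3,2$, and eight have dimension $0$.
\end{teoB}

In view of Theorem A one may expect that $K_S^2\geq 8$ and $g=3$ already force $S$ to be isogenous to a product. This is false, and it fails as soon as $\iota=2$.

\begin{teoC}[see Theorem \ref{higher}]
A minimal surface of general type with $p_g=q=1$, $K_S^2\geq 8$ and $g=3$ is isogenous to a product if and only if its general Albanese fibre is hyperelliptic. There exists a non-hyperelliptic example, with $K_S^2=8$ and $\iota=2$.
\end{teoC}

For $\iota\geq 2$ we do not obtain a complete classification.

The paper is organized as follows. Section \ref{back} collects the results we quote. Section \ref{basic} deals with isotrivial fibrations and with hyperelliptic fibrations of genus $3$. In Section \ref{data} we assume that $\iota=1$ and that $\alpha$ is not isotrivial. After an \'etale base change the Jacobians of the fibres then have a constant part of dimension $g-1$, and the fibration comes from a cover of degree at most $2$ of a modular curve. This description is due to Xiao \cite{Xi85} in genus $2$ and to M\"oller \cite{Mo05} in general. Our task is to decide when such a fibration descends to a surface with $p_g=q=1$.

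Section \ref{secV} constructs the surfaces of type $V$. Their fibres form the Shimura--Teichm\"uller family found by Forni and Matheus \cite{FM08}, see also \cite{Mo11}, and the surfaces themselves are twists of those of Polizzi, Rito and Roulleau \cite{PRR20} (Remark \ref{PRR}). Theorems A, B and C are proved in Sections \ref{class}, \ref{secmod} and \ref{sechigh}. No computer calculation is needed.

\medskip
\noindent\textbf{Notations and conventions.} We work over $\CC$. Unless otherwise stated, $S$ is a minimal surface of general type with $p_g=q=1$ and $K_S^2\geq 8$, and $F$ is a fibre of $\alpha$. Thus $e(S)=12-K_S^2\leq 4$. Numerical equivalence is denoted by $\equiv$. An automorphism of $S$ is \emph{over $E$} if it preserves every fibre of $\alpha$.

\section{Background}\label{back}

\subsection{The index}
Set $V=\alpha_*\omega_S$. By \cite{CC91},
\begin{equation}\label{dec}
V=W\oplus L_1\oplus\dots\oplus L_{g-\iota},
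\end{equation}
where $W$ is indecomposable of rank $\iota$ and degree $1$, and the $L_i$ are non-trivial line bundles of degree $0$. The $L_i^{-1}$ are isolated points of $\{L: h^1(\omega_S\otimes\alpha^*L)>0\}$, so they are torsion \cite{Si93}. If $E'\to E$ is an \'etale cover, then $q(S\times_EE')-1$ is the number of $L_i$ that become trivial on $E'$.

From now on $E'\to E$ is the smallest \'etale cover trivializing all the $L_i$, the abelian group $H$ is its Galois group, and $S'=S\times_EE'$. So $q(S')=1+g-\iota$.

\subsection{Modular invariants}
Let $\lambda$, $\delta$ and $\kappa=12\lambda-\delta$ be the degrees of the pull-backs of the usual classes under the moduli map $E\to\overline{\mathcal M}_g$. One has $\lambda=0$ if and only if $\alpha$ is isotrivial. The following is due to Tan and Lu; see \cite[Introduction and Theorem 1.4]{LT13}.

\begin{proposition}\label{tan}
There are non-negative local invariants of the singular fibres such that
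\[
K_S^2=\kappa+\sum c_1^2(F),\qquad e(S)=\delta+\sum c_2(F),\qquad \chi(\mO_S)=\lambda+\sum\chi_F .
\]
If $F=nC$, where $C$ is reduced with at most nodes, then $\chi_F=\frac12(g-p_a(C))$ and $c_1^2(F)=8\chi_F$. For every other fibre, $c_1^2(F)\leq 8\chi_F-1$.
\end{proposition}

In our situation this gives
\begin{equation}\label{sign}
0\leq K_S^2-8=(4\lambda-\delta)-\sum\big(8\chi_F-c_1^2(F)\big).
\end{equation}

\section{Surfaces with $p_g=q=1$ and $K^2\geq 8$}\label{basic}

\begin{proposition}\label{facts}
We have $g\geq 3$. The surface $S$ contains no smooth rational curve, so $K_S$ is ample. If $K_S^2=9$, it contains no curve of geometric genus at most $1$.
\end{proposition}

\begin{proof}
If $g=2$ then $K_S^2\leq 6$ by \cite[Th\'eor\`eme 2.2]{Xi85}. By \cite[Proposition 2.1.1]{Mi84} the number of disjoint smooth rational curves is at most $8(\chi(\mO_S)-K_S^2/9)<1$. If $K_S^2=9$, then $S$ is a ball quotient by Yau's theorem.
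\end{proof}

\begin{proposition}\label{isot}
If $\alpha$ is isotrivial, then $S=(C\times F)/G$ for a free diagonal action. If moreover $\iota=1$, then $G$ is abelian.
\end{proposition}

\begin{proof}
A non-ruled, relatively minimal isotrivial fibration over an irrational curve is either of this form or satisfies $K^2\leq 8\chi-2$ \cite[Theorem B]{Po10}. We take $G$ to be the monodromy group, which acts faithfully on $F$.

The monodromy group $G'$ of $S'\to E'$ is normal in $G$ with abelian quotient, and $q(S')=1+g(F/G')$. If $\iota=1$, then $g(F/G')=g-1$. So $H^0(\omega_F)$ is the sum of a representation of $G/G'$ and of a character. It is therefore a sum of characters. As it is faithful, $G$ is abelian.
\end{proof}

\begin{proposition}\label{hyp}
If $g=3$ and the general fibre is hyperelliptic, then $\alpha$ is isotrivial.
\end{proposition}

\begin{proof}
Let $\xi_0,\xi_1,\delta_1\geq0$ be the degrees of the boundary classes of the hyperelliptic locus. They are integers for a semistable family, and by \cite{CH88}
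\[
28\lambda=3\xi_0+8\xi_1+8\delta_1,\qquad \delta=\xi_0+2\xi_1+\delta_1 .
\]
Hence $7(4\lambda-\delta)=\delta_1-4\xi_0-6\xi_1\leq\delta\leq 4$. By \eqref{sign} and Proposition \ref{tan}, every fibre has the form $nC$ with $C$ nodal, and $4\lambda-\delta=K_S^2-8=0$. It follows that
\[
4\lambda=\delta=5\xi_0+8\xi_1 .
\]
Since $C^2=0$, the integer $K_SC=4/n$ is even, so $n\leq 2$. If there are $k$ double fibres, then $\lambda=1-k/2$. For $k=0$ the $\xi_i$ are integers. For $k=1$ the $2\xi_i$ are integers, because a double fibre becomes semistable after a local base change of degree $2$. In both cases $4$ would be a non-negative integral combination of $5$ and $8$. So $k=2$ and $\lambda=0$.
\end{proof}

\section{Index one: the building data}\label{data}

In this section $\iota=1$ and $\alpha$ is not isotrivial. The summand $W$ in \eqref{dec} is a line bundle $M=\mO_E(t_0)$, and the unique canonical curve is $\alpha^*(t_0)+Z$ with $Z$ effective. We have
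\begin{equation}\label{num}
K_SZ=K_S^2-(2g-2),\qquad Z^2=K_S^2-(4g-4).
\end{equation}

\begin{proposition}\label{genus}
Either $g=3$ or $g=4$. If $g=4$, then $K_S^2=8$ and $Z=2\Gamma$, where $\Gamma$ is an irreducible \'etale triple cover of $E$.
\end{proposition}

\begin{proof}
By Proposition \ref{facts}, every irreducible curve satisfies $K_SC\geq1$ and $C^2\geq -K_SC$. Writing $Z=\sum m_iC_i$, we get
\[
Z^2\geq-\sum m_i^2K_SC_i\geq-(K_SZ)^2 .
\]
Since $K_SZ>0$, this and \eqref{num} exclude $g\geq 5$.

Let $g=4$. If $K_S^2=9$, then $K_SZ=3$ and $Z^2=-3$. But now $C_i^2\geq 2-K_SC_i$. So either all $C_i^2\geq0$, or $Z$ is reduced and irreducible with $Z^2\geq-1$, and both are absurd. If $K_S^2=8$, then $K_SZ=2$ and $Z^2=-4$. Equality above gives $Z=2\Gamma$ with $K_S\Gamma=1$ and $\Gamma^2=-1$. So $p_a(\Gamma)=1$ and $\Gamma F=3$.
\end{proof}

Let $J$ be the Jacobian of the generic fibre, over $\CC(E)$. Since $q(S')=g$, over $\CC(E')$ it contains a constant abelian variety $A$ of dimension $g-1$. We give $A$ the induced polarization, and write $\Aut(A)$ for the group of automorphisms preserving it. The group $H$ acts on $A$, and its characters on $H^0(\Omega^1_A)$ are those corresponding to the $L_i$. Hence
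\begin{equation}\label{faith}
H\subset\Aut(A)\qquad\text{and}\qquad H^0(\Omega^1_A)^H=0.
\end{equation}

Let $Y\subset J$ be the elliptic curve complementary to $A$. It is defined over $\CC(E)$ and it is not isotrivial. Let $d$ be the degree of the theta divisor on $Y$. Then $\mK:=A\cap Y$ is both $Y[d]$ and the kernel of the polarization of $A$, and the map $\pi\colon F\to J/A$ has degree $d$ \cite[Section 12.1]{BL04}.

The bundle $V$ is the canonical extension of the Hodge bundle of the family \cite[Theorem 2.6]{Ko86}, so it splits according to the isogeny $J\sim A\times Y$. The part coming from $A$ has degree $0$. Hence $M$ is the Hodge bundle of $Y$. Consequently the minimal elliptic surface attached to $Y$ has Euler number $12$, and $Z$ cuts the ramification divisor of $\pi$ on the general fibre.

\begin{proposition}\label{d}
We have $d\in\{3,4,6\}$, and $d=3$ if $g=4$. Both $Y$ and $\alpha$ are semistable, and the $j$-invariant of $Y$ has degree $12$ on $E$.
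\end{proposition}

\begin{proof}
Clearly $d\geq2$. If $g=4$, then $\pi$ has points of ramification index $3$, so $d\geq3$.

Suppose $g=3$ and $d=2$. By \cite[Section 1]{Ba87}, the bielliptic curve $F$ embeds in the constant abelian surface $J/Y$. Up to translation it belongs to a fixed pencil of type $(1,2)$, which has four simple base points and whose singular members are nodal. Blowing up the base points gives a semistable fibration over $\PP^1$ with $\lambda=2$ and $\delta=12$. It has the same image in $\overline{\mathcal M}_3$ as $\alpha$. So $\delta=6\lambda>0$ for $\alpha$ too, contradicting \eqref{sign}.

Thus $d\geq3$. As $Y[d]=\mK$ is constant over $E'$, the local monodromies of $Y$ are trivial modulo $d$. So all singular fibres of $Y$ are of type $I_n$ with $d\mid n$. Hence $\deg j=12$ and $d\mid12$. Moreover $J$ is semistable, and so is $\alpha$ by \cite[Theorem 2.4]{DM69}. The curve $E'$ dominates the modular curve $X(d)$, which therefore has genus at most $1$. This excludes $d=12$.

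Let $g=4$. As $K_S\equiv F+2\Gamma$, vertical divisors have even self-intersection, so no node of a fibre is separating. The degenerations of $J$ have toric rank at most $1$, so the dual graph of a singular fibre is a cycle. If it has $k$ edges, the monodromy is $x\mapsto x+k\langle x,v\rangle v$ with $v\in H_1(Y,\ZZ)$ primitive. The form $\langle\,,\rangle$ restricts to $d$ times the intersection form of $Y$, so $Y$ has a fibre $I_{dk}$ there. Summing over the fibres gives $12=d\,e(S)=4d$.
\end{proof}

Let $X\cong X(d)$ be the compactified moduli space of elliptic curves $Y_0$ with an anti-symplectic isomorphism $Y_0[d]\to\mK$. The quotient of $A\times Y_0$ by its graph is principally polarized, and $J$ is obtained in this way from an $H$-equivariant map $E'\to X$. The group $\Aut(A)$ acts on $X$ through $\mathrm{Sp}(\mK)/\{\pm1\}=\mathrm{PSL}_2(\ZZ_d)$, and the latter acts faithfully. The degree of $j$ on $X$ is $12\lambda_d$, where
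\[
\lambda_3=1,\qquad\lambda_4=2,\qquad\lambda_6=6 .
\]
The curve $X$ is rational for $d=3,4$ and elliptic for $d=6$.

Assume now that the general fibre is not hyperelliptic. Consider pairs $(C,i)$, where $C$ is a smooth non-hyperelliptic curve of genus $g$ and $i\colon A\to J(C)$ is an embedding inducing the given polarization. A pair determines a point of $X$, and by the Torelli theorem the pairs over this point are $(C,i)$ and $(C,-i)$. A polarized automorphism of $J(C)$ acting as $\pm1$ on $A$ acts in the same way on the $d$-torsion of the complementary curve, hence on all of $J(C)$, because $d\geq3$. So these two pairs have no non-trivial automorphisms and are not isomorphic.

Hence, over a dense open subset of $X$, the pairs are parametrized by an \'etale double cover which carries a universal curve. The group $\Aut(A)$ acts on both, and $-1$ is the covering involution. Let $B$ be the smooth completion of the component dominated by $E'$. We obtain $H$-equivariant maps
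\[
E'\xrightarrow{\ n:1\ }B\xrightarrow{\ m:1\ }X,\qquad m\leq2,
\]
and $S'$ is $H$-equivariantly birational to the pull-back of the universal curve.

\begin{proposition}\label{B}
Suppose that the general fibre is not hyperelliptic.
\begin{itemize}
\item[$(i)$] $|H|=nm\lambda_d$.
\item[$(ii)$] If $\gamma\in\Aut(A)$ commutes with $H$ and acts as the identity on $B$, then $S$ has an automorphism over $E$ which acts as $\gamma$ on $A$.
\item[$(iii)$] If $B$ is rational, then $m\lambda_d\geq g-1$.
\item[$(iv)$] If $B$ is elliptic, then $H$ acts on it by translations. If moreover $d\leq4$, then $m=2$ and these translations have order at most $2$.
\end{itemize}
\end{proposition}

\begin{proof}
$(i)$ Compute the degree of $j$ on $E'$ in two ways.

$(ii)$ The action of $\gamma$ on the universal curve pulls back to a birational automorphism of $S'$ over $E'$ commuting with $H$. It descends to $S$, where it is biregular by minimality.

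$(iii)$ A smooth model of the universal curve over $B=\PP^1$ has $\chi(\mO)=m\lambda_d-(g-1)$ and $q\geq g-1$. If $\chi(\mO)<0$, it is ruled over a curve of genus $q$, onto which $F$ maps. This map is not an isomorphism, as $F$ varies in moduli. By Riemann--Hurwitz, $g=3$ and $F$ is an \'etale double cover of a curve of genus $2$. But such a curve is hyperelliptic.

$(iv)$ The group $H$ acts on $E'$ by translations, hence also on $B$. If $d\leq4$, then $X$ is rational, so $m=2$ and $-1$ acts on $B$ as an involution with fixed points. The translations commuting with it have order at most $2$.
\end{proof}

\section{Index one: the surfaces of type $V$}\label{secV}

Let $E_1$ be the elliptic curve $b^2=a^3-1$, and let $E\to E_1$ be a connected \'etale double cover. The three choices are permuted by $a\mapsto e^{2\pi i/3}a$. Let $D=c_1+c_2$ be the preimage of the point at infinity. We regard $a$ and $b$ as sections of $\mO_E(2D)$ and $\mO_E(3D)$. They do not vanish on $D$, and $a^3-b^2$ has divisor $6D$. The line bundle $T=\mO_E(c_2-c_1)$ has order $2$.

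Let $P$ be one of the $36$ line bundles with $P^6\cong\mO_E(3D)$. With $x$ and $y$ fibre coordinates on $\mO_E(D)$ and $P$, consider the surface
\begin{equation}\label{eqV}
y^6=x^3-3ax+2b ,
\end{equation}
completed in the corresponding $\PP(1,1,2)$-bundle over $E$. Let $\alpha\colon S_P\to E$ be its minimal resolution. Set
\[
M=P^3(-D),\qquad N=P^4(-2D).
\]
Then $M^2=\mO_E(D)$, $N^3=\mO_E$ and $P=M\otimes N$.

\begin{proposition}\label{V}
The map $\alpha$ is a semistable fibration of genus $4$, and $S_P$ is minimal of general type with $\chi(\mO)=1$ and $K^2=8$. It is not isogenous to a product. If $N\neq\mO_E$, then $p_g=q=1$ and $\iota=1$. If $N=\mO_E$, then $p_g=q=2$.
\end{proposition}

\begin{proof}
Outside $D$ the fibres of \eqref{eqV} are smooth of genus $4$. Over each $c_i$ there is one singular point, of the form $y^6=\xi^2+t^6$. Here $t$ is a local coordinate on $E$, and $\xi$ is a unit times $x-x_0(t)$. The blow-up with weights $(3,1,1)$ in $(\xi,y,t)$ resolves it. The new fibre consists of an exceptional curve of genus $2$ and an elliptic curve, meeting transversally in two points. So $\alpha$ is semistable, $e(S_P)=4$, and $S_P$ has no rational curves.

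The direct image of the relative dualizing sheaf of \eqref{eqV} has local basis $y^2\omega$, $y\omega$, $\omega$, $x\omega$, where $\omega=dx/y^5$. These span line bundles isomorphic to $P^3(-D)$, $P^4(-D)$, $P^5(-D)$, $P^5(-2D)$. The form $dt\wedge\omega$ has a double pole along the exceptional curve. So near $c_i$ a basis of $\alpha_*\omega_{S_P}$ is $y^2\omega$, $ty\omega$, $t^2\omega$, $(x-x_0)\omega$. Therefore
\[
\alpha_*\omega_{S_P}=M\oplus N\oplus U_P,\qquad \det U_P=P^{10}(-5D)=N,
\]
where $U_P$ has rank $2$. Hence $\chi(\mO)=1$ and $K^2=8$. A surface of general type isogenous to a product contains no elliptic curve, so $S_P$ is not one.

The bundle $U_P$ has degree $0$ and is nef by Fujita's theorem. So it is semistable, and hence invariant under translations. The covering translation of $E\to E_1$ preserves $a$ and $b$ and sends $P$ to $P\otimes T$. Thus
\[
U_P\cong U_{P\otimes T}=U_P\otimes T .
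\]
By Atiyah's classification, $U_P=L\oplus(L\otimes T)$ with $L^2=N\otimes T$. Both summands have order divisible by $4$. The assertions on $q$ and $\iota$ follow.
\end{proof}

\begin{definition}
A \emph{surface of type $V$} is a surface $S_P$ with $N\neq\mO_E$.
\end{definition}

\begin{remark}\label{PRR}
If $N=\mO_E$, the quotient of $S_P$ by $y\mapsto-y$ is birational to an abelian surface. Since $S_P$ contains elliptic curves, the classification in \cite{PRR20} shows that it is one of the two rigid surfaces constructed there. The surfaces of type $V$ are their twists by characters of order $3$ of $\pi_1(E)$.
\end{remark}

\section{Index one: the classification}\label{class}

\begin{theorem}\label{main}
A minimal surface of general type with $p_g=q=1$ has $K_S^2\geq8$ and $\iota=1$ if and only if it is of type $I$, $II$, $III$, $IV$ or $V$.
\end{theorem}

These surfaces have $K_S^2=8$ and $\iota=1$ by \cite{Po08} and Proposition \ref{V}. Conversely, let $K_S^2\geq8$ and $\iota=1$. If $\alpha$ is isotrivial, then $S$ is of type $I$--$IV$ by Proposition \ref{isot} and \cite[Theorem A]{Po08}. So we assume that it is not, and use the notation of Section \ref{data}. We will show that $g=3$ is impossible and that $g=4$ leads to type $V$.

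\subsection{The case $g=3$}
By Proposition \ref{hyp}, the general fibre is not hyperelliptic.

\begin{lemma}\label{noaut}
The surface $S$ has no non-trivial automorphism over $E$.
\end{lemma}

\begin{proof}
Let $\sigma$ be one, of prime order $p$. It acts on $Y$ by $\pm1$.

\smallskip
\noindent\textbf{Case 1: $p$ is odd.} Then $\sigma$ acts trivially on $Y$, so $F/\sigma$ is irrational. By Riemann--Hurwitz, and since a cyclic cover cannot have a single branch point, $p=3$ and $\sigma$ has two fixed points on $F$, with different rotation numbers. They describe two sections $\Gamma_1,\Gamma_2$, which are disjoint because the fixed locus of $\sigma$ is smooth. The invariant form vanishes twice at each fixed point, so $Z\geq2\Gamma_1+2\Gamma_2$.

As $S$ contains elliptic curves, $K_S^2=8$. So $K_SZ=4$ and $Z^2=0$ by \eqref{num}. The first equality forces $Z=2\Gamma_1+2\Gamma_2$ and $\Gamma_i^2=-K_S\Gamma_i=-1$, which contradicts the second.

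\smallskip
\noindent\textbf{Case 2: $p=2$.} Now $F/\sigma$ has genus $1$. If $\sigma$ acted trivially on $Y$, we would have $d=2$. So $\sigma$ acts as $-1$ on $Y$, hence on $H^0(\omega_S)$, and the Jacobian of $F/\sigma$ is a constant curve $E_0\subset A$.

The fibres are reduced, so $\sigma$ fixes none of their components pointwise. Its fixed locus consists of a smooth horizontal curve $R$ with $RF=4$, and of $u$ isolated points. These are the nodes of fibres at which $\sigma$ preserves both branches. The holomorphic Lefschetz formula reads $-1=(u-K_SR)/4$, so $K_SR=u+4$.

The quotient of any fibre by $\sigma$ is a nodal curve, consisting of a copy of $E_0$ and of trees of smooth rational curves. By Proposition \ref{facts}, the preimage of a rational component is an irreducible double cover $C$ with $p_a(C)\geq1$. The degree $2p_a(C)+2\geq4$ of its branch divisor equals $RC$ plus the number of isolated fixed points on $C$, and these points lie over nodes of the quotient.

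If the component is an end of a tree, then $RC\geq3$, so there is at most one such end. Any further rational component would have $RC\leq1$ and only two nodes, which is impossible. So a fibre contains at most one such curve $C$. It has $p_a(C)=1$ and is of one of two kinds:
\begin{itemize}
\item[$(a)$] $RC=3$, $C^2=-1$, and $C$ contains one isolated fixed point;
\item[$(b)$] $RC=4$, $C^2=-2$, and $C$ contains none.
\end{itemize}
There are $u$ curves of kind $(a)$; let $v$ be the number of kind $(b)$.

The invariant part of $V$ is a line bundle of degree $0$. It gives an effective divisor $R+\sum\nu_CC\equiv K_S$, whose vertical part involves only the curves above, since the invariant form is non-zero over $E_0$. Intersecting with $C$ gives $\nu_C=2$ in case $(a)$ and $\nu_C=1$ in case $(b)$. Hence
\[
K_S^2=4+3u+2v .
\]
In particular $u+v>0$, so $K_S^2=8$ by Proposition \ref{facts}. Thus $u=0$ and $v=2$. Then $K_SR=4$ and $R^2=-4$, so $R$ is \'etale over $E$.

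Over a suitable \'etale cover $E''$ of $E'$, the curve $R$ splits into sections $x_1,\dots,x_4$. Their differences in the Jacobian of $F/\sigma$ are morphisms $x_i-x_j\colon E''\to E_0$. Each of them vanishes exactly at the points lying over the two fibres of kind $(b)$. So the six differences are non-constant, hence \'etale, and they have the same degree. On universal covers write $x_i-x_1=a_iz+b_i$. The degree of $x_i-x_j$ is a fixed multiple of $|a_i-a_j|^2$. We obtain four distinct, mutually equidistant points $a_i\in\CC$, which is absurd.
\end{proof}

\begin{proposition}
The case $g=3$ does not occur.
\end{proposition}

\begin{proof}
By Lemma \ref{noaut} and Proposition \ref{B}$(ii)$, no non-trivial element of $\Aut(A)$ commuting with $H$ acts as the identity on $B$. In particular $H$ acts faithfully on $B$. Note also that if $H$ has exponent at most $2$, then $-1\in H$, by \eqref{faith} and $\dim A=2$.

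\smallskip
\noindent\textbf{Case 1: $B$ is rational.} Then $m\lambda_d\geq2$, and $H$ is cyclic or $(\ZZ_2)^2$. The stabilizer of a point of $B$ acts freely on its fibre in $E'$, so its order divides $n$. If $H$ is cyclic, it fixes a point and $|H|$ divides $n$. This contradicts $|H|=nm\lambda_d$. If $H=(\ZZ_2)^2$, then $n$ is even, and $m=2$ because $-1\in H$. So $d=3$. The only involution in $\mathrm{SL}_2(\ZZ_3)$ is $-1$, hence $H$ acts trivially on $X$. Then it cannot act faithfully on $B$.

\smallskip
\noindent\textbf{Case 2: $B$ is elliptic and $d\leq4$.} By Proposition \ref{B}$(iv)$, $H$ consists of translations and has exponent at most $2$. So it contains $-1$, which is not a translation.

\smallskip
\noindent\textbf{Case 3: $d=6$.} The group $\mathrm{PSL}_2(\ZZ_6)=S_3\times A_4$ acts on $X$ with branching data $(2,3,6)$. Its subgroup of translations is therefore $A_3\times(\ZZ_2)^2$, with preimage
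\[
\ZZ_3\times Q_8\subset\mathrm{SL}_2(\ZZ_2)\times\mathrm{SL}_2(\ZZ_3).
\]
As $H$ is abelian, its image $\bar H$ in the group of translations of $X$ has order at most $6$. The degree of $j$ is $12$ on $E$ and $72/|\bar H|$ on $X/\bar H$. Hence $\bar H=\ZZ_6$ and $E=X/\bar H$.

Let $\gamma\in H$ generate $\bar H$. It has order $3$ on $\mK[2]$ and order $4$ on $\mK[3]$. An element of $H$ acting trivially on $X$ acts on $B$ as one of $\pm1$ does, so it equals $\pm1$. Therefore $\gamma^6=-1$, the group $H=\langle\gamma\rangle$ has order $12$, and $m=2$, $n=1$. Thus $E'=B$.

We claim that there is $\eta\in\Aut(A)$ with $\eta\gamma\eta^{-1}=-\gamma$. The characteristic polynomial of $\gamma$ on $H_1(A,\ZZ)$ is the twelfth cyclotomic polynomial. So we may identify $H_1(A,\ZZ)$ with the principal ideal domain $\ZZ[\zeta]$, where $\zeta$ is a primitive twelfth root of unity acting as $\gamma$. Put $\vartheta=\zeta+\zeta^{-1}$ and $\varrho=2\zeta^2-1$, so that $\vartheta^2=3$ and $\varrho^2=-3$.

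The polarization has the form $\operatorname{Tr}(\xi x\bar y)$ with $\bar\xi=-\xi$. The different of $\ZZ[\zeta]$ is $(2\varrho)$, the only ideal of norm $|\mK|=36$ is $(3+\vartheta)$, and the real units are $\pm(2+\vartheta)^k$. Hence
\[
2\varrho\,\xi=\pm(2+\vartheta)^k(3+\vartheta)
\]
for some $k\in\ZZ$. This number is totally positive or totally negative. By positivity of the polarization, the complex structure of $A$ is then multiplication by a real scalar multiple of $\varrho$.

The field automorphism $\tau\colon\zeta\mapsto-\zeta$ fixes $\varrho$, so it is holomorphic. It sends $\vartheta$ to $-\vartheta$, so $\tau(\xi)/\xi=(2+\vartheta)^{-2k-1}=\varepsilon\bar\varepsilon$, where $\varepsilon$ is the unit $(1+\zeta)^{-2k-1}$. Then $\eta(x)=\varepsilon\tau(x)$ preserves the polarization, and the claim is proved.

On $\mK[2]$ the element $\eta$ commutes with $\gamma$, so it lies in $\ZZ_3$. On $\mK[3]$ it inverts $\gamma$, so it lies in $Q_8\setminus\langle\gamma\rangle$. Hence $\eta$ induces a non-trivial translation of $E=X/\bar H$. On the other hand $\eta$ acts on the universal curve over $B=E'$ and normalizes $H$, so this translation lifts to an automorphism of $S$. That automorphism must preserve the degree $1$ bundle $M$, a contradiction.
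\end{proof}

\subsection{The case $g=4$}
Here $d=3$, and $\pi$ is totally ramified at the three points of $\Gamma\cap F$ and \'etale elsewhere.

\begin{lemma}\label{recog}
Let $\sigma$ be an automorphism of $S$ over $E$ whose order is a power of $2$ and which acts as $-1$ on $Y$. Then $F/\sigma$ has genus $1$ and $S$ is of type $V$.
\end{lemma}

\begin{proof}
We work with the generic fibre $F$, over $k=\CC(E)$. The target of $\pi$ is then a torsor under $J/A=Y/Y[3]\cong Y$, on which $\sigma$ induces an involution with four fixed points. So $\sigma^2$ is a covering transformation of the triple cover $\pi$, and $\sigma^2=1$.

The involution $\sigma$ fixes one of the three points of $\Gamma\cap F$, hence all of them, as $\Gamma$ is irreducible. So three of the four fixed points are the branch points of $\pi$. The fourth is $k$-rational, and we use it to identify the torsor with $Y$. The branch locus of $\pi$ is then $Y[2]\setminus\{0\}$.

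Since $\Gamma$ is \'etale over $E$, so is $Y[2]$. Hence the singular fibres of $Y$ are of type $I_n$ with $6\mid n$. The map $j\colon E\to\PP^1$ has degree $12$, and its multiplicities over $1728,0,\infty$ are divisible by $2,3,6$. These fibres contribute at least $6+8+10=24$ to the ramification divisor, whose degree is $24$. So $j$ is an unramified cover of the Euclidean orbifold $(2,3,6)$. A torsion-free subgroup of its fundamental group consists of translations. Therefore $E$ is an \'etale double cover of $E_1$, with $j=1728a^3$.

For each square root $M$ of $\mO_E(D)$, the Weierstrass equation
\[
v^2=f(x):=x^3-3ax+2b
\]
defines a semistable elliptic surface with this $j$-invariant. These four surfaces are the unramified quadratic twists of any one of them. Since $Y$ is semistable, it is one of the four.

The map $F/\sigma\to Y/\{\pm1\}=\PP^1_k$ has degree $3$ and is totally ramified over the roots of $f$. Elsewhere it can only have one simple ramification point, over $\infty$, and this is excluded by parity. So $F/\sigma$ has genus $1$, and the cover is cyclic with the same local monodromy at its three branch points. That monodromy is a generator of the Galois group defined over $k$. By Kummer theory $F/\sigma$ is given by $z^3=f(x)/c$ with $c\in k^*$. Now $k(F)=k(x,v,z)$, and with $y=v/z$ the curve $F$ is
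\[
y^3=cv,\qquad v^2=f(x).
\]

For $c=1$ this is the generic fibre of $S_M$, which is semistable. If $3\nmid\operatorname{ord}_t(c)$, the local monodromy of $F$ at $t$ is that of $S_M$ times a commuting automorphism of order $3$, so it is not unipotent. As $\alpha$ is semistable, $\operatorname{div}(c)$ is divisible by $3$. So $c$ defines a line bundle $N$ with $N^3=\mO_E$, and $S\cong S_{M\otimes N}$. Finally $N\neq\mO_E$, because $q(S)=1$.
\end{proof}

\begin{proposition}
If $g=4$, then $S$ is of type $V$.
\end{proposition}

\begin{proof}
The general fibre is not hyperelliptic, since the hyperelliptic involution would contradict Lemma \ref{recog}. So Proposition \ref{B} applies. As $m\lambda_3\leq2$, the curve $B$ is elliptic, $m=2$, and $H$ acts on $B$ by translations of order at most $2$. This action is not trivial: otherwise $E$ would dominate $B$, and $j$ would have degree at least $24$ on $E$.

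Choose $\gamma\in H$, of order a power of $2$, acting non-trivially on $B$. It is not the covering involution, so it has order $2$ on $X$ and order $4$ on $\mK$. Then $\gamma^2$ acts trivially on $B$ and as $-1$ on $\mK=Y[3]$. By Proposition \ref{B}$(ii)$ it gives an automorphism of $S$ over $E$, to which Lemma \ref{recog} applies.
\end{proof}

This proves Theorem \ref{main}.

\section{Index one: the moduli spaces}\label{secmod}

\begin{theorem}\label{moduli}
Up to isomorphism there are eight surfaces of type $V$. The surfaces with $p_g=q=1$, $K_S^2\geq8$ and $\iota=1$ fill thirteen connected components of the moduli space, all irreducible. Five have dimension $5,4,3,3,2$, and the others are points.
\end{theorem}

\begin{proof}
Take $c_1$ as the origin of $E\cong\CC/\ZZ[\sqrt{-3}]$ and write $P=\mO_E(p)$. Type $V$ corresponds to the $32$ points with $6p=c_2$ and $2p\neq c_2$.

An isomorphism $S_P\to S_{P'}$ induces an automorphism $\varphi$ of $E$ which preserves $D$ and identifies the direct images of the canonical sheaves. By the proof of Proposition \ref{V}, $M$ is the only summand of degree $1$ and $N$ is the only summand of odd order. So $\varphi^*P'=P$.

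The automorphisms preserving $D$ are $z\mapsto\pm z$ and $z\mapsto\pm z+c_2$. They send $(a,b)$ to $(a,\pm b)$, and the sign is absorbed by $(x,y)\mapsto(-x,iy)$. So each of them does give an isomorphism $S_{\varphi^*P'}\cong S_{P'}$. This group of order $4$ acts freely on the $32$ points, so there are eight surfaces.

The genus $g$ is constant in smooth families. So is $1+g-\iota$, which is the largest irregularity of an \'etale cover pulled back from $E$. Hence the locus $\iota=1$ is open and closed. By \cite[Theorem B]{Po08} and \cite{Ca00}, types $I$--$IV$ fill five irreducible connected components, of dimension $5,4,3,3,2$. By Theorem \ref{main} the rest of the locus consists of eight points, which are therefore isolated.
\end{proof}

\section{The case of higher index}\label{sechigh}

\begin{theorem}\label{higher}
Let $S$ be a minimal surface of general type with $p_g=q=1$, $K_S^2\geq8$ and $g=3$. Then $S$ is isogenous to a product if and only if the general fibre of $\alpha$ is hyperelliptic. The non-hyperelliptic case occurs, with $K_S^2=8$ and $\iota=2$.
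\end{theorem}

If the general fibre is hyperelliptic, Propositions \ref{hyp} and \ref{isot} apply. Conversely, let $S=(C\times F)/G$ with $g=3$. By \cite{CP09} the action is diagonal and the stabilizers on $C$ have order $2$. They act freely on $F$, so $F$ is an \'etale double cover of a curve of genus $2$, and it is hyperelliptic.

It remains to construct the example. We write down a family of plane quartics with five double conics, and replace these by hyperelliptic fibres. The local model for this replacement is classical; see for instance \cite[Section 7]{CaPi06}. Below, $\{i,j,k\}=\{1,2,3\}$.

\subsection{A family of quartics}
Let $\beta=(-1+\sqrt{-7})/2$, so that $\beta+\bar\beta=-1$ and $\beta\bar\beta=2$. Let $\widetilde E\subset\PP^3$ be the smooth elliptic quartic obtained by eliminating $t_1,t_2$ from
\[
s_1^2=\beta t_1,\qquad s_2^2=\bar\beta t_2,\qquad s_3^2=-2(t_1+t_2),\qquad s_4^2=t_1-t_2 .
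\]
In $\widetilde E\times\PP^3$, with coordinates $x_0,\dots,x_3$ on the second factor, consider the $\PP^2$-bundle
\begin{equation}\label{plane}
s_1x_1+s_2x_2+s_3x_3=0 .
\end{equation}
Put $A_i=x_0^2+x_i^2-x_j^2-x_k^2$ and $B_i=x_0x_i-x_jx_k$. The quartic $\Pi=A_i^2-4B_i^2$ does not depend on $i$: it is the product of the four forms $x_0\pm x_1\pm x_2\pm x_3$ with an even number of minus signs. Define
\begin{align*}
Q={}&t_1\big((\bar\beta-1)(x_0^2+x_2^2)+(3-\bar\beta)x_1^2+(1-3\bar\beta)x_3^2\big)\\
&+t_2\big((\beta-1)(x_0^2+x_1^2)+(3-\beta)x_2^2+(1-3\beta)x_3^2\big)\\
&+2x_0\big(\beta s_2s_3x_1+\bar\beta s_1s_3x_2-2s_1s_2x_3\big),\\
h={}&\beta t_1+\bar\beta t_2,\qquad\qquad \Phi=Q^2-h^2\Pi .
\end{align*}
The form $\Phi$ vanishes identically on none of the planes \eqref{plane}. Indeed, the factors of $\Pi$ cannot coincide in pairs on such a plane, so $\Pi$ is not a square there; and the coefficient of $x_0^2$ in $Q$ is non-zero when $h=0$.

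\begin{lemma}\label{double}
At each zero of $s_1s_2s_4h$ on $\widetilde E$, with local coordinate $\tau$, we have $\Phi=Q_0^2+\tau^2\Psi$ on the bundle \eqref{plane}, for a quadratic form $Q_0$ and a quartic form $\Psi$.
\end{lemma}

\begin{proof}
This is clear at the zeros of $h$, which are simple. At the other points we normalize a non-zero $t_l$ to be $1$ and work modulo $\tau^2$. We claim that $Q=pA_i+2\rho B_i$, with the following values.
\[
\begin{array}{c|c|c|c|c|c|c}
\tau&(t_1,t_2)&(s_1^2,s_2^2,s_3^2)&i&p&\rho&h\\ \hline
s_1&(0,1)&(0,\bar\beta,-2)&1&\beta-1&\beta s_2s_3&\bar\beta\\
s_2&(1,0)&(\beta,0,-2)&2&\bar\beta-1&\bar\beta s_1s_3&\beta\\
s_4&(1,1)&(\beta,\bar\beta,-4)&3&-3&2s_1s_2&-1
\end{array}
\]
In the last bracket of $Q$, the terms in $x_j$ and $x_k$ add up to $s_1s_2s_3(s_jx_j+s_kx_k)=-s_i^2s_js_kx_i$. So that bracket equals $\rho x_i$. The remaining terms agree by the identity
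\[
2s_js_kx_jx_k=s_i^2x_i^2-s_j^2x_j^2-s_k^2x_k^2,
\]
which follows from \eqref{plane}. In each row $\rho^2=p^2-h^2$. Hence, modulo $\tau^2$,
\[
\Phi=(pA_i+2\rho B_i)^2-h^2(A_i^2-4B_i^2)=(\rho A_i+2pB_i)^2. \qedhere
\]
\end{proof}

\begin{lemma}\label{smooth}
At a zero of $h$, the conic $Q=0$ is smooth and meets $\Pi=0$ in eight distinct points.
\end{lemma}

\begin{proof}
Put $r=\sqrt{-7}$ and normalize $(t_1,t_2)=(\bar\beta/2,-\beta/2)$, so that $(s_1^2,s_2^2,s_3^2)=(1,-1,r)$. Set $y_i=s_ix_i$, so that $y_1+y_2+y_3=0$. We use the coordinates
\[
w=s_1s_2s_3x_0,\qquad v=\beta y_1-\bar\beta y_2,\qquad u=v-2y_3/r .
\]
Then $y_3=r(v-u)/2$ and $y_1-y_2=(3v-7u)/2$. Substituting gives
\begin{gather*}
Q=-w^2+2uw+v^2,\\
A_3=r\big((v-u)(v-2u)+w^2/7\big),\qquad 2s_1s_2B_3=(w-7u)(v-u)+2v^2 .
\end{gather*}
So the conic is smooth, parametrized by $(u,v,w)=(1-z^2,2z,2)$. On it
\[
\Pi=(7z^4+14z^3-4z^2-10z+5)^2-\tfrac47\,(7z^4+21z^3-21z+9)^2 .
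\]
Modulo $3$ this is $(z^3+z^2+z+1)(z^4+z^3+z^2+z+1)$. As a binary octic, the reduction has eight distinct roots, one of them at infinity. So the discriminant of $\Pi$ is non-zero.
\end{proof}

\subsection{The surface}
The group $\{\epsilon\in\{\pm1\}^3:\epsilon_1\epsilon_2\epsilon_3=1\}$ acts by $s_i\mapsto\epsilon_is_i$ and $x_i\mapsto\epsilon_ix_i$, fixing $s_4$ and $x_0$. It acts freely on $\widetilde E$ and preserves \eqref{plane} and $\Phi$. Let $E$ be the quotient of $\widetilde E$. The bundle $\mO_{\widetilde E}(1)$ descends to a line bundle $L$ of degree $1$, and the characters $\epsilon_i$ give the three line bundles $T_i$ of order $2$. The $\PP^2$-bundle descends to $\PP(V_0)$, where
\[
V_0=\mO_E\oplus W_0,\qquad W_0=\operatorname{coker}\big(L^{-1}\xrightarrow{(s_1,s_2,s_3)}T_1\oplus T_2\oplus T_3\big),\qquad\det V_0=L .
\]
A quotient line bundle of $W_0$ of degree at most $0$ would be given by the projection to some $T_i$. This is impossible, as $s_i\neq0$. So $W_0$ is stable of degree $1$.

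The equation $\Phi=0$ descends to a divisor $\Sigma_0\in|\mO(4)\otimes L^4|$, flat over $E$. The zeros of $s_1s_2s_4h$ descend to a reduced divisor $\Delta$ with $\mO_E(\Delta)=L^5\otimes T_3$. Near each point of $\Delta$ we use Lemma \ref{double} and adjoin the integral element $\theta=Q_0/\tau$. This gives a finite map $\Sigma\to\Sigma_0$, which is an isomorphism over $E\setminus\Delta$. Near $\Delta$, the surface $\Sigma$ is the flat family of complete intersections
\[
Q_0=\tau\theta,\qquad\theta^2+\Psi=0
\]
in $\PP(1,1,1,2)$. So $\Sigma$ is Gorenstein. Eliminating $\theta$ shows that its residue forms are $\tau$ times those of $\Sigma_0$. By adjunction,
\[
\omega_\Sigma=\mO(1)\otimes\alpha^*\big(\det V_0\otimes L^4(-\Delta)\big)=\mO(1)\otimes\alpha^*T_3 ,
\]
where $\alpha$ is the projection to $E$. Hence $\alpha_*\omega_\Sigma=V_0\otimes T_3$ has degree $1$ and generates $\omega_\Sigma$, and
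\[
K_\Sigma^2=4\deg V_0+\deg L^4=8 .
\]

By Lemma \ref{smooth}, the fibre of $\Sigma$ at a zero of $h$ is a smooth hyperelliptic curve of genus $3$. So the general fibre is smooth. It is a plane quartic, hence not hyperelliptic, and therefore the fibration is not isotrivial.

Let $\nu\colon S\to\Sigma$ be the minimal resolution of the normalization, and write $\nu_*\omega_S=\mathcal I\omega_\Sigma$ for an ideal sheaf $\mathcal I$. The direct image of $\omega_S$ on $E$ is a subsheaf of full rank of $V_0\otimes T_3$. It has positive degree, because the fibration is not isotrivial. So the two sheaves coincide, and $\mathcal I=\mO_\Sigma$. Thus $\Sigma$ is normal with at most rational double points, and $K_S=\nu^*K_\Sigma$.

The divisor $K_S$ is nef on the fibres, which contain all rational curves of $S$. So $S$ is minimal of general type, with $K_S^2=8$ and
\[
\alpha_*\omega_S=T_3\oplus(W_0\otimes T_3).
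\]
Hence $p_g=q=1$, the map $\alpha$ is the Albanese fibration, and $\iota=2$. This proves Theorem \ref{higher}.

\end{document}
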